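\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\gen}{\mathscr{S}}
\newcommand{\lap}{\mathscr{L}}

\title{Kardar-Parisi-Zhang Equation from Non-Simple Exclusion Processes: A Short Proof}
\author{Claude}
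\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem \cite{Y}: for weakly asymmetric exclusion
processes of any finite range and near-stationary initial data, the microscopic
Cole-Hopf transform converges to the solution of the stochastic heat equation.
The hypotheses are those of \cite{Y}. Entropy production, the log-Sobolev
inequality, the one-block and two-blocks estimates, and the multiscale averaging
of the original argument are all replaced by one Feynman-Kac estimate for the
height process on a large torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Kardar-Parisi-Zhang (KPZ) equation \cite{KPZ} is the expected scaling limit
of weakly asymmetric interfaces in one dimension. With parameters $\alpha>0$ and
$\alpha'\in\R$ and a space-time white noise $\xi$, it reads
\begin{equation}\label{eq:KPZ}
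\partial_t\mathbf{h}=\tfrac{\alpha}{2}\partial_X^2\mathbf{h}
-\tfrac{\alpha'}{2}|\partial_X\mathbf{h}|^2+\alpha^{1/2}\xi .
\end{equation}
The square has no classical meaning. As usual, we put $\lambda=\alpha'/\alpha$ and
read \eqref{eq:KPZ} as $\mathbf{h}=-\lambda^{-1}\log\mathbf{Z}$, where $\mathbf{Z}$
is the mild It\^o solution of the \emph{stochastic heat equation} (SHE)
\begin{equation}\label{eq:SHE}
\partial_t\mathbf{Z}=\tfrac{\alpha}{2}\partial_X^2\mathbf{Z}-\lambda\alpha^{1/2}\mathbf{Z}\xi .
\end{equation}
For exclusion processes out of equilibrium, this limit was obtained in three stages.
\begin{itemize}
\item For nearest-neighbor jumps, an exponential of the height function solves a
discrete SHE exactly \cite{G}. Bertini and Giacomin \cite{BG} passed to the limit
in this equation.
\item For longer jumps the discrete equation has error terms. Dembo and Tsai
\cite{DT} controlled them for jumps of length at most three, under a linear
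constraint on the asymmetric rates.
\item From length four on, an error of size $N^{1/2}$ appears that is not a
discrete gradient. Yang \cite{Y} showed that it is negligible for every finite
range. His proof averages it over a hierarchy of mesoscopic scales and compares
with local equilibrium at each scale.
\end{itemize}
We show that this error can be estimated in one step. We write it as a sum of
differences $F\circ\sigma-F$, where $\sigma$ exchanges two neighboring spins and
$F$ is a function of the \emph{height}. Time integrals of such sums have Gaussian
tails, and the tails are thin enough to pay for an arbitrary initial configuration
on the whole region that can influence the origin. The same estimate removes the
remaining errors and identifies the noise.

\subsection{The Model}
Fix an integer $m\geq1$ and numbers $\alpha_1,\dots,\alpha_m\geq0$ with sum $1$ and
$\alpha_1>0$. Let $\gamma_1,\dots,\gamma_m$ be real numbers, which may depend on the
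scaling parameter $N$; we set $\gamma_k=0$ if $\alpha_k=0$.
\begin{itemize}
\item A \emph{height function} is a map $h:\Z\to\Z$ whose increments
$\eta_x=h(x)-h(x-1)$ equal $\pm1$. The spin $\eta_x=1$ marks a particle at $x$,
and $\eta_x=-1$ marks a hole.
\item For $x<y$, the map $\sigma_{x,y}$ adds $\eta_y-\eta_x$ to $h$ at the sites
$x,\dots,y-1$. It is an involution, and it exchanges $\eta_x$ and $\eta_y$.
\item The height process $h_t$, with spins $\eta_{t,x}$, has generator
\begin{equation}\label{eq:gen}
\gen F=\frac{N^2}{2}\sum_{k=1}^m\alpha_k\sum_x
\Big(1+\tfrac12N^{-1/2}\gamma_k(\eta_{x+k}-\eta_x)\Big)(F\circ\sigma_{x,x+k}-F).
\end{equation}
So a particle jumps to an empty site $k$ steps to its left at rate
$\frac12N^2\alpha_k(1+N^{-1/2}\gamma_k)$, and to its right at rate
$\frac12N^2\alpha_k(1-N^{-1/2}\gamma_k)$. The increment $h_t(0)-h_0(0)$ is twice
the net leftward flux across $\{0,1\}$.
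\end{itemize}

\begin{definition}
Put $\alpha=\sum_kk^2\alpha_k$, $\alpha'=\sum_kk\alpha_k\gamma_k$,
$\lambda=\alpha'/\alpha$ and $\theta=\lambda N^{-1/2}$. The \emph{microscopic
Cole-Hopf transform} is
\begin{equation}\label{eq:Z}
Z_{t,x}=\exp\big(-\theta h_t(x)+\nu t\big),\qquad
\nu=N^{3/2}\alpha'\tanh\tfrac{\theta}{2}
=\tfrac{\alpha\lambda^2}{2}N-\tfrac{\alpha\lambda^4}{24}+O(N^{-1}).
\end{equation}
We extend it to $x\in\R$ by linear interpolation.
\end{definition}

\subsection{Main Theorem}
\begin{definition}\label{def:NS}
The initial laws are \emph{near-stationary} if, for all $p\geq1$ and
$0\leq\vartheta<\frac12$,
\begin{equation}\label{eq:NS}
\|Z_{0,x}\|_p\lesssim1,\qquad
\|Z_{0,x}-Z_{0,y}\|_p\lesssim(|x-y|/N)^{\vartheta}
\end{equation}
uniformly in $N$ and $x,y\in\Z$, and if $X\mapsto Z_{0,NX}$ converges in law,
locally uniformly, to a continuous and possibly random function $\mathbf{Z}_0$.
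\end{definition}

\begin{ass}\label{ass}
The number $\lambda$ does not depend on $N$, and
$|\alpha_k\gamma_k-\beta_k|\lesssim N^{-1/2}$ for every $k$, where
\[
\beta_k=\lambda\alpha_k+2\lambda\sum_{l>k}\alpha_l\Big(\frac lk-1\Big).
\]
\end{ass}

\begin{theorem}[Yang \cite{Y}]\label{thm}
Suppose that Assumption \ref{ass} holds and the initial laws are near-stationary.
For every $T>0$ and every compact $\mathbb{K}\subseteq\R$, the process $Z_{t,NX}$
converges in law in the Skorokhod space $D([0,T],C(\mathbb{K}))$ to the solution
of \eqref{eq:SHE} with initial data $\mathbf{Z}_0$.
\end{theorem}

\begin{itemize}
\item In \cite{Y} the renormalization constant is taken from \cite{DT}, where it
is chosen to cancel the constant terms in the drift of $Z$. Remark \ref{rem:nu}
shows that this choice is $\nu+o(1)$. A change of $\nu$ by $o(1)$ does not affect
the theorem.
\item One may let $\lambda$ depend on $N$, provided it converges; see Remark
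\ref{rem:lambda}.
\item We use no result of \cite{Y} or \cite{DT}. Apart from textbook facts, the
only input is uniqueness for the martingale problem of the SHE, which we state as
Theorem \ref{thm:BG}.
\end{itemize}

\subsection{Background}
Near equilibrium, KPZ limits for finite-range exclusion follow from the theory of
energy solutions \cite{GJ,GP}. For general near-stationary data we know of no proof
of Theorem \ref{thm} other than that of \cite{Y}. The later papers \cite{Y2,Y3}
treat other models, again by multiscale averaging.

Several of our ingredients are borrowed.
\begin{itemize}
\item The plan of proving moment bounds and then solving a martingale problem is
from \cite{BG}. The expansion of the drift and the numbers $\beta_k$ are from
\cite{DT}. So is the use of the regularity of $Z$ to bound a block average of
spins; see also \cite{Q}.
\item From \cite{Y} we take the observation that the largest error is a
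pseudo-gradient, the stopping of $Z$ at a small power of $N$, and the coupling
that limits the spread of information to distance about $N^{3/2}$.
\item Bounding exponential moments by the Feynman-Kac formula and a Dirichlet
form, at a cost exponential in the volume, is the method of Kipnis, Olla and
Varadhan \cite{KOV}; see also \cite[Appendix 1]{KL}. Invariant measures for the
height, rather than for its increments, are used in \cite{FQ,QS}.
\item Moving one spin into a block average by successive exchanges follows
Gon\c{c}alves, Jara and Simon \cite{GJS}.
\end{itemize}
Our contribution is to apply the bound of \cite{KOV} to the height process, with
$Z$ placed inside the exchange operator, and to notice that this is already strong
enough at the KPZ scale. We also find $\nu$ from a tilted product measure, which
avoids computing the terms of order one in the drift.

\subsection{Organization}
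\begin{itemize}
\item Section \ref{sec:SHE} derives the equation for $Z$ and explains the strategy.
\item Section \ref{sec:torus} moves the particle system to a torus.
\item Section \ref{sec:key} proves the Feynman-Kac estimate.
\item Section \ref{sec:moments} deduces moment and regularity bounds for $Z$.
\item Section \ref{sec:proof} proves Theorem \ref{thm}.
\end{itemize}
The appendices contain the heat kernel bounds and two facts about martingales.

\subsection{Comments on Notation}
\begin{itemize}
\item We write $\|\cdot\|_p$ for the $L^p(\P)$ norm and
$\llbracket a,b\rrbracket=[a,b]\cap\Z$.
\item Constants in $\lesssim$ and $O(\cdot)$, and constants denoted by $C$, may
depend on the model, on the constants in \eqref{eq:NS}, on $p$ and $T$, and on a
test function. They never depend on $N$, which is taken large.
\item We take $T$ to be an integer. We also assume $\lambda\neq0$, since otherwise
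$Z\equiv1$.
\item For a function $\phi$ on the lattice, $\nabla\phi_x=\phi_{x+1}-\phi_x$ and
$\lap\phi_x=\frac12N^2\sum_k\alpha_k(\phi_{x+k}+\phi_{x-k}-2\phi_x)$.
\end{itemize}

\section{Approximate Microscopic Stochastic Heat Equation}\label{sec:SHE}

\subsection{Quantities of Interest}
For a function $F$ of the height, define the \emph{exchange operator}
\[
D_yF=F\circ\sigma_{y,y+1}-F .
\]
Note that $\sigma_{y,y+1}$ changes the height only at $y$. We write
$z_x=e^{-\theta h(x)}$, so that $Z_{t,x}=e^{\nu t}z_x(h_t)$.

\begin{definition}
Let $\Lambda=\llbracket1-m,m\rrbracket$. A \emph{local function} is a function $f$
of $(\eta_y)_{y\in\Lambda}$ that may depend on $N$ but is bounded uniformly in $N$.
We write $f_x$ for the same function of $(\eta_{x+y})_{y\in\Lambda}$.
\begin{itemize}
\item It is \emph{weakly vanishing} if its mean under the uniform measure on
$\{\pm1\}^\Lambda$ tends to $0$.
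\item It is a \emph{pseudo-gradient} if $f=\sum_{|j|<m}D_jf^j$ for some local
functions $f^j$.
\end{itemize}
\end{definition}

If $f$ is local and $\pi$ permutes the spins in $\Lambda$, then $f\circ\pi-f$ is a
pseudo-gradient: write $\pi$ as a product of adjacent transpositions and telescope.
In particular, a local function that changes sign under some permutation is a
pseudo-gradient.

\subsection{Approximate SHE}
\begin{prop}\label{prop:drift}
There are local functions $w$, $q$ and $f^j$, with $w$ and $q$ weakly vanishing,
such that
\begin{equation}\label{eq:drift}
(\gen+\nu)z_x=\lap z_x+w_xz_x+N\nabla(qz)_x
+N^{1/2}\sum_{|j|<m}D_{x+j}(f^j_xz_x).
\end{equation}
\end{prop}

By translation invariance we take $x=0$. Put
\[
S_k^+=\eta_1+\dots+\eta_k,\qquad S_k^-=\eta_{1-k}+\dots+\eta_0,\qquad
Q_k=\sum_{y\leq0<y+k}\eta_y\eta_{y+k}.
\]
If $y\leq0<y+k$, then $\sigma_{y,y+k}$ multiplies $z_0$ by
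$e^{-\theta(\eta_{y+k}-\eta_y)}$. All other exchanges fix $z_0$. Checking the four
values of $(\eta_y,\eta_{y+k})$ gives the first of the identities
\begin{align}
\gen z_0/z_0&=\tfrac14N^2\sum_k\alpha_k\big[a_k(S_k^--S_k^+)+b_k(Q_k-k)\big],
\label{eq:Sz}\\
\lap z_0/z_0&=\tfrac12N^2\sum_k\alpha_k\big[e^{\theta S_k^-}+e^{-\theta S_k^+}-2\big],
\label{eq:Lz}
\end{align}
and the second is immediate. Here
\begin{align*}
a_k&=\sinh2\theta-N^{-1/2}\gamma_k(\cosh2\theta-1)=2\theta+O(N^{-3/2}),\\
b_k&=N^{-1/2}\gamma_k\sinh2\theta-(\cosh2\theta-1)
=2\lambda(\gamma_k-\lambda)N^{-1}+O(N^{-2}).
\end{align*}
The next lemma will give the mean of $w$.

\begin{lemma}\label{lem:tilt}
Let $\mu$ be the probability measure on $\{\pm1\}^\Lambda$ with weights
proportional to $z_0/\sqrt{z_mz_{-m}}$. When $F/z_0$ depends only on the spins in
$\Lambda$, put $\ell(F)=\E^\mu[F/z_0]$. Then $\ell$ vanishes on
\[
\lap z_0,\qquad\nabla(qz)_0,\qquad D_j(fz_0),\qquad(\gen+\nu)z_0,
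\]
for every function $q$ of $(\eta_y)_{|y|<m}$, every local $f$, and every $|j|<m$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
Expand \eqref{eq:Sz} and \eqref{eq:Lz}, and use
$\nu=\frac12\lambda\alpha'N+O(1)$. The terms of order $N^{3/2}$ cancel, and
\[
(\gen+\nu)z_0-\lap z_0=\big(Ng+N^{1/2}g'+O(1)\big)z_0,
\]
where
\[
g=\frac\lambda2\sum_k(\alpha_k\gamma_k-\lambda\alpha_k)Q_k
-\frac{\lambda^2}{4}\sum_k\alpha_k\big[(S_k^-)^2+(S_k^+)^2-2k\big]
\]
and $g'$ is a combination of the functions $S_k^--S_k^+$ and
$(S_k^-)^3-(S_k^+)^3$ with bounded coefficients. Throughout, $O(1)$ stands for a
local function. Let $\bar g$ be $g$ with $\beta_k$ in place of $\alpha_k\gamma_k$.
We treat $g'$, $g-\bar g$ and $\bar g$ in turn.
\begin{itemize}
\item The function $g'$ changes sign under the reflection $y\mapsto1-y$, so it is
a pseudo-gradient.
\item We have
$\sum_kk\beta_k=\lambda\sum_l\alpha_l(l+l(l-1))=\lambda\alpha=\sum_kk\alpha_k\gamma_k$.
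Therefore
\[
g-\bar g=\frac\lambda2\sum_k(\alpha_k\gamma_k-\beta_k)(Q_k-k\eta_0\eta_1).
\]
Each $\eta_y\eta_{y+k}-\eta_0\eta_1$ is a pseudo-gradient. By Assumption
\ref{ass}, so is $N^{1/2}(g-\bar g)$.
\item Write $\bar g=\sum_{k\geq1}\sum_yc_{k,y}\eta_y\eta_{y+k}$. An interval of $l$
sites contains $(l-k)_+$ pairs at distance $k$, so
\[
\sum_yc_{k,y}=\frac\lambda2k(\beta_k-\lambda\alpha_k)
-\lambda^2\sum_{l>k}\alpha_l(l-k)=0 .
\]
It follows that
\[
q=-\sum_{k,y}\Big(\sum_{i\leq y}c_{k,i}\Big)\eta_y\eta_{y+k}
\]
depends only on $(\eta_y)_{|y|<m}$ and satisfies $q_1-q_0=\bar g$. It has mean zero
under the uniform measure. Since $z_1=e^{-\theta\eta_1}z_0$,
\[
N\bar gz_0=N\nabla(qz)_0-Nq_1(z_1-z_0)
=N\nabla(qz)_0+\big(N^{1/2}\lambda q_1\eta_1+O(1)\big)z_0 .
\]
Finally, $\bar g$ is invariant under $y\mapsto1-y$, that is,
$c_{k,i}=c_{k,1-k-i}$. Hence
$\sum_{i\leq-k-y}c_{k,i}=\sum_{i>y}c_{k,i}=-\sum_{i\leq y}c_{k,i}$, which says that
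$q$ changes sign under $y\mapsto-y$. So $q_1\eta_1$ changes sign under the
reflection $y\mapsto2-y$ of $\llbracket2-m,m\rrbracket$, and it is a
pseudo-gradient.
\end{itemize}
Adding the three pseudo-gradients, we obtain local functions $f^j$ with
\[
(\gen+\nu)z_0-\lap z_0=N\nabla(qz)_0+N^{1/2}\sum_{|j|<m}(D_jf^j)z_0+O(1)z_0 .
\]
Since $D_jz_0=O(N^{-1/2})z_0$, we have $(D_jf^j)z_0=D_j(f^jz_0)+O(N^{-1/2})z_0$.
This proves \eqref{eq:drift} for some local function $w$. Now apply $\ell$ to
\eqref{eq:drift}. Lemma \ref{lem:tilt} gives $\E^\mu w=0$. The measure $\mu$ is
within $O(N^{-1/2})$ of the uniform measure, so $w$ is weakly vanishing.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:tilt}]
The weight equals $\exp(\frac\theta2(S_m^+-S_m^-))$. So the spins are independent
under $\mu$, with mean $\rho=\tanh\frac\theta2$ at sites $y\geq1$ and mean $-\rho$
at sites $y\leq0$.
\begin{itemize}
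\item Multiplying the law of $\eta_1$ by $e^{-\theta\eta_1}$ turns it into the
probability law with mean $-\rho$. Hence
$\E^\mu[q_1e^{-\theta\eta_1}]=\E^\mu q_0$, which is $\ell(\nabla(qz)_0)=0$. In the
same way $\E^\mu e^{-\theta S_k^+}=\E^\mu e^{\theta S_k^-}=1$, so
$\ell(\lap z_0)=0$.
\item Fix $h(-m)$. Then $\ell(F)$ is a constant times the sum of
$F/\sqrt{z_mz_{-m}}$ over the spins in $\Lambda$. For $|j|<m$ the map
$\sigma_{j,j+1}$ permutes these configurations and fixes $z_{\pm m}$. So
$\ell(D_j(fz_0))=0$.
\item By \eqref{eq:Sz},
$\ell(\gen z_0)=-\frac14N^2\sum_kk\alpha_k[2\rho a_k+(1+\rho^2)b_k]$. The identities
\[
2\rho=(1+\rho^2)\tanh\theta,\qquad
\tanh\theta\sinh2\theta=\cosh2\theta-1,\qquad
\sinh2\theta-\tanh\theta(\cosh2\theta-1)=2\tanh\theta
\]
show that the bracket is $4\rho N^{-1/2}\gamma_k$. So
$\ell(\gen z_0)=-N^{3/2}\alpha'\rho=-\nu$.\qedhere
\end{itemize}
\end{proof}

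\begin{remark}\label{rem:nu}
The constant $\nu'$ of \cite{DT,Y} is chosen so that $(\gen+\nu')z_0$ is a sum of
discrete Laplacians of $z$, discrete gradients of local multiples of $z$, a weakly
vanishing multiple of $z_0$, and $N^{1/2}z_0$ times a bounded combination of spin
monomials of degree two and three; see \cite[Section 2]{Y}. Apply $\ell$ to such a
decomposition, enlarging $\Lambda$ if necessary. Each of these monomials has
$\mu$-mean $O(N^{-1})$, so $\nu'-\nu=o(1)$. We rely on this defining property
because the closed formula in the arXiv version of \cite{DT} appears to be
misprinted: it does not match the leading order stated directly after it.
\end{remark}

\subsection{Strategy}
Only the last term of \eqref{eq:drift} diverges after summation by parts. Integrate
it against the heat kernel and suppose that $Z$ is bounded. The result has the form
$\int\sum_yD_yF_y\,\d s$ with $\int\sum_y\sup|F_y|^2\,\d s=O(1)$. Exchanges occur at
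rate $N^2$. On a torus of length $O(R)$, the Feynman-Kac formula therefore shows
that this integral exceeds $\delta$ with probability at most
$\exp(CR-\delta^2N^2/C)$, whatever the initial configuration. It is negligible as
soon as $R\ll N^2$. On the other hand, the torus imitates the line as soon as
$R\gg N^{3/2}$. We take $R\approx N^{8/5}$. The gap between these exponents leaves
room to replace boundedness of $Z$ by a cutoff at $N^{1/20}$.

\section{Compactification}\label{sec:torus}

Let $R=\lceil N^{8/5}\rceil$ and $\T=\Z/4R\Z$, and let $\Omega$ be the countable set
of $4R$-periodic height functions. The \emph{periodic process} $\bar h_t$ on
$\Omega$ has generator \eqref{eq:gen}, with $x$ summed over $\T$ and exchanges
performed periodically. We start it from $\bar h_0=h_0\circ\pi$, where $\pi$ is the
$4R$-periodic map with $\pi(x)=x$ on $\llbracket-R,R\rrbracket$ and $\pi(x)=2R-x$ on
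$\llbracket R,3R\rrbracket$. Since $|\pi(x+1)-\pi(x)|=1$, we have
$\bar h_0\in\Omega$, and $\bar h_0$ is again near-stationary with the same limit
$\mathbf{Z}_0$.

\begin{prop}\label{prop:torus}
The two processes can be coupled so that, with probability tending to one,
$\bar h_t(x)=h_t(x)$ for all $t\leq T$ and $|x|\leq R/2$.
\end{prop}

\begin{proof}
Give each pair $\{x,x+k\}$ two Poisson clocks. The \emph{stirring} clock has rate
$\frac12N^2\alpha_k(1-N^{-1/2}|\gamma_k|)$ and exchanges the two spins. The
\emph{sorting} clock has rate $N^{3/2}\alpha_k|\gamma_k|$. If the pair holds exactly
one particle, this clock puts it at $x$ when $\gamma_k>0$ and at $x+k$ when
$\gamma_k<0$. Together they realize \eqref{eq:gen}. Let the two processes share the
clocks of all pairs contained in $J=\llbracket1-R,R\rrbracket$, and let all other
clocks be independent. Put
\[
\omega(x)=\frac{1}{\cosh(x/N)},\qquad
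W_t=\sum_{x\in J}\omega(x)\one_{\eta_{t,x}\neq\bar\eta_{t,x}} .
\]
Then $W_0=0$, $|\omega'|\leq N^{-1}\omega$ and $|\omega''|\leq N^{-2}\omega$. The
drift of $W$ has three parts.
\begin{itemize}
\item A shared stirring clock exchanges two of the indicators. A discrepancy thus
jumps by $+k$ and by $-k$ at equal rates, except within distance $m$ of the ends of
$J$. These clocks contribute $O(W+N^2\omega(R))$.
\item A shared sorting clock does not increase the number of discrepancies in its
pair. It can raise $W$ only by moving a discrepancy, and then by
$O(N^{-1}\omega(x))$. These clocks contribute at most $CN^{1/2}W$.
\item Pairs with exactly one site in $J$ contribute $O(N^2\omega(R))$.
\end{itemize}
Hence $e^{-CN^{1/2}t}(W_t+N^{3/2}\omega(R))$ is a nonnegative supermartingale for
some $C$. By the maximal inequality,
\[
\P\Big(\sup_{t\leq T}W_t\geq\omega(R/2)\Big)
\leq e^{CTN^{1/2}}N^{3/2}\frac{\omega(R)}{\omega(R/2)}
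\leq2N^{3/2}\exp\big(CTN^{1/2}-\tfrac12N^{3/5}\big)\to0 .
\]
Off this event, the spins agree on $|x|\leq R/2$ up to time $T$. The fluxes across
$\{0,1\}$ then agree too, and so do the heights.
\end{proof}

It therefore suffices to prove Theorem \ref{thm} for the periodic process.
\emph{From now on we consider only this process, and we drop the bars.}
Proposition \ref{prop:drift} gives, for $x\in\T$,
\begin{equation}\label{eq:SDE}
\d Z_x=\Big[\lap Z_x+w_xZ_x+N\nabla(qZ)_x
+N^{1/2}\sum_{|j|<m}D_{x+j}(f^j_xZ_x)\Big]\d t+\d M_x .
\end{equation}
Here $Z_x$ is regarded as the function $e^{\nu t}z_x$ of time and height, the
bracket is evaluated at $(t,h_t)$, and the martingale $M_{t,x}$ is the compensated
sum of the jumps of $Z_{t,x}$.

\section{Key Estimate for Exchange Terms}\label{sec:key}

\begin{prop}\label{prop:key}
Let $F_y:[0,T]\times\Omega\to\R$, for $y\in\T$, be deterministic, bounded and
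measurable. For every $p\geq1$, uniformly over all initial laws on $\Omega$,
\begin{equation}\label{eq:key}
\Big\|\int_0^T\sum_{y\in\T}(D_yF_y)(s,h_s)\,\d s\Big\|_p\lesssim
N^{-1/5}\Big(\int_0^T\sum_{y\in\T}\sup_{h}|F_y(s,h)|^2\,\d s\Big)^{1/2}.
\end{equation}
\end{prop}

In this section $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to
$\ell^2(\Omega)$ with \emph{counting measure}. Each exchange is an involution of
$\Omega$. So $\gen$ is a bounded operator on this space, and $D_y$ is self-adjoint.

\begin{lemma}\label{lem:DF}
For $u\in\ell^2(\Omega)$ we have
$\langle u,\gen u\rangle\leq-\frac14\alpha_1N^2\sum_y\|D_yu\|^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
By conditioning we may take $h_0$ deterministic. Put
\[
V_s=\sum_yD_yF_y(s,\cdot),\qquad A=\int_0^TV_s(h_s)\,\d s,\qquad
v(s)=\frac{4}{\alpha_1N^2}\sum_y\sup_h|F_y(s,h)|^2 .
\]
Both sides of \eqref{eq:key} are homogeneous in $F$, so we may assume that
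$\int_0^Tv=R$. The right side is then comparable to $N^{4/5}R^{1/2}$, hence to $R$.
It suffices to prove
\begin{equation}\label{eq:exp}
\E e^{A/2}\leq e^{CR}.
\end{equation}
Indeed, applying \eqref{eq:exp} to $\pm F$ gives $\P(|A|>2CR+r)\leq2e^{-r/2}$ for
$r\geq0$, and thus $\|A\|_p\lesssim R$.

For $u\in\ell^2(\Omega)$ we have $D_y(u^2)=(D_yu)(u\circ\sigma_{y,y+1}+u)$. By the
Cauchy-Schwarz inequality,
\[
\langle u,V_su\rangle=\sum_y\sum_hF_y\,D_y(u^2)
\leq2\sum_y\sup_h|F_y|\,\|D_yu\|\,\|u\|
\leq\tfrac14\alpha_1N^2\sum_y\|D_yu\|^2+v(s)\|u\|^2 .
\]
With Lemma \ref{lem:DF}, this gives
\begin{equation}\label{eq:eig}
\langle u,(\gen+V_s)u\rangle\leq v(s)\|u\|^2 .
\end{equation}

Constants do not belong to $\ell^2(\Omega)$, so we use the weight
$\psi(h)=(1+|h(0)-h_0(0)|)^{-1}$. A height function is determined by $h(0)$ and its
$4R$ spins, so $\|\psi\|^2\leq3\cdot2^{4R}$. Let $u_s\in\ell^2(\Omega)$ solve
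$-\partial_su_s=(\gen+V_s)u_s$ with $u_T=\psi$. This is a linear equation with
bounded operators, and the Feynman-Kac formula gives
$u_0(h_0)=\E[e^A\psi(h_T)]$. By \eqref{eq:eig} we have
$-\partial_s\|u_s\|^2\leq2v(s)\|u_s\|^2$. Therefore
\[
\E[e^A\psi(h_T)]=u_0(h_0)\leq\|u_0\|\leq e^R\|\psi\|\leq e^{CR}.
\]
The height at $0$ jumps by $\pm2$ at rate $O(N^2)$, so
$\E[1/\psi(h_T)]\lesssim N^2$. Now \eqref{eq:exp} follows from
$(\E e^{A/2})^2\leq\E[e^A\psi(h_T)]\,\E[1/\psi(h_T)]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:DF}]
For $\sigma=\sigma_{x,x+k}$, write
\[
u\,(u\circ\sigma-u)=-\tfrac12(u\circ\sigma-u)^2+\tfrac12(u^2\circ\sigma-u^2).
\]
The first term is even under $\sigma$ and the second is odd. The rate of $\sigma$
in \eqref{eq:gen} has even part $\frac12N^2\alpha_k$ and odd part
$\frac14N^{3/2}\alpha_k\gamma_k(\eta_{x+k}-\eta_x)$. Summing over $\Omega$ gives
\[
\langle u,\gen u\rangle
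=-\frac{N^2}{4}\sum_{k,x}\alpha_k\|u\circ\sigma_{x,x+k}-u\|^2
-\frac{N^{3/2}}{4}\sum_k\alpha_k\gamma_k\sum_hu(h)^2\sum_{x\in\T}(\eta_{x+k}-\eta_x).
\]
The last sum vanishes on the torus. Keep only $k=1$ in the first.
\end{proof}

\section{Moment and Regularity Estimates}\label{sec:moments}

\begin{definition}
Put $B=N^{1/20}$, $\tau=\inf\{t\geq0:\max_xZ_{t,x}\geq B\}$ and $G=\{\tau>T\}$.
Write $[t]=N^{-2}\lfloor N^2t\rfloor$.
\end{definition}

\begin{prop}\label{prop:mom}
Let $p\geq2$. Uniformly in $t,t'\in[0,T]$ and $x,x'\in\Z$, with
$\varrho=|t'-t|^{1/2}+|x'-x|/N$,
\begin{align}
\|Z_{t,x}\one_{t\leq\tau}\|_p&\lesssim1,\label{eq:mom}\\
\|(Z_{t',x'}-Z_{t,x})\one_G\|_p&\lesssim\varrho^{1/4}+N^{-1/4}.\label{eq:holder}
\end{align}
Moreover, $\P(G)\to1$, and $\sup_{t\leq T}\max_x|Z_{t,x}-Z_{[t],x}|\to0$ in
probability.
\end{prop}

We estimate the terms of \eqref{eq:SDE} against a general kernel. For
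$K:\T\to\R$, put
\[
|K|_1=\sum_y|K(y)|,\qquad|K|_*=|K|_1+N|\nabla K|_1 .
\]
For a deterministic measurable family $K=(K_s)_{s\leq T}$ of such functions, define
\begin{align*}
\mathcal{D}(K)&=\int_0^{T\wedge\tau}\sum_yK_s(y)\big(w_yZ_y+N\nabla(qZ)_y\big)\,\d s,
\qquad
\mathcal{M}(K)=\int_0^{T\wedge\tau}\sum_yK_s(y)\,\d M_{s,y},\\
\mathcal{E}(K)&=N^{1/2}\int_0^T\sum_yK_s(y)\sum_{|j|<m}
D_{y+j}\big(f^j_y\,(Z_y\wedge2B)\big)\,\d s .
\end{align*}
The last integral is truncated rather than stopped, so that Proposition
\ref{prop:key} applies to it. An exchange multiplies $Z_y$ by at most
$e^{2|\theta|}\leq2$. Hence the truncation has no effect at times $s<\tau$.

\begin{lemma}\label{lem:three}
Suppose that $\sup_s|K_s|_1\lesssim1$. Let $p\geq2$ and
$U(s)=\max_y\|Z_{s,y}\one_{s\leq\tau}\|_p$. Then
\begin{gather*}
\|\mathcal{D}(K)\|_p\lesssim\int_0^T|K_s|_*\,U(s)\,\d s,\qquad
\|\mathcal{M}(K)\|_p^2\lesssim\int_0^T|K_s|_*\,U(s)^2\,\d s+N^{-1/2},\\
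\|\mathcal{E}(K)\|_p^2\lesssim N^{-3/10}\int_0^T|K_s|_*\,\d s .
\end{gather*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
Let $H_t$ be the kernel of $e^{t\lap}$ on $\T$, and put
$K^{t,x}_s(y)=H_{t-s}(x-y)\one_{s\leq t}$. On the event $\{t\leq\tau\}$, Duhamel's
formula for \eqref{eq:SDE} reads
\begin{equation}\label{eq:duhamel}
Z_{t,x}=(H_t*Z_0)(x)+\mathcal{D}(K^{t,x})+\mathcal{M}(K^{t,x})+\mathcal{E}(K^{t,x}).
\end{equation}

\emph{Moments.} Lemma \ref{lem:heat} gives $|K_s^{t,x}|_*\lesssim(t-s)^{-1/2}$ for
$s<t$. By \eqref{eq:NS}, Lemma \ref{lem:three} and the Cauchy-Schwarz inequality,
\[
U(t)^2\lesssim1+\int_0^t(t-s)^{-1/2}U(s)^2\,\d s .
\]
For each $N$ the function $U$ is bounded, because
$Z_{s,y}\one_{s\leq\tau}\leq2B+Z_{0,y}$. Iterating the inequality once and applying
Gronwall's lemma proves \eqref{eq:mom}.

\emph{Regularity.} By \eqref{eq:mom} we may assume that $\varrho\leq1$. Let
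$t\leq t'$ and $K=K^{t',x'}-K^{t,x}$. By Lemma \ref{lem:heat},
\[
\int_0^T|K_s|_*\,\d s\lesssim\int_0^t\varrho^{1/2}(t-s)^{-3/4}\,\d s
+\int_t^{t'}(t'-s)^{-1/2}\,\d s\lesssim\varrho^{1/2}.
\]
By Lemma \ref{lem:three} and \eqref{eq:mom}, the increments of the last three terms
of \eqref{eq:duhamel} are $O(\varrho^{1/4}+N^{-1/4})$ in $L^p$. For the first term,
let $Y$ be the random walk on $\Z$ with generator $\lap$ and $Y_0=0$, and let
$\E^Y$ be its expectation. Then $(H_t*Z_0)(x)=\E^YZ_{0,x+Y_t}$ and
$\E^Y|Y_{t'}-Y_t|^2=\alpha N^2(t'-t)$. By \eqref{eq:NS} with $\vartheta=\frac14$,
the increment has $L^p$ norm at most
\[
C\,\E^Y\big(|x'-x+Y_{t'}-Y_t|/N\big)^{1/4}\lesssim\varrho^{1/4}.
\]
This proves \eqref{eq:holder}.

\emph{Removing the cutoff.} For a site $x$ and an interval
$[iN^{-2},(i+1)N^{-2}]\subseteq[0,T]$, count the rings of the clocks of the pairs
$\{y,y+k\}$ with $y\leq x<y+k$. There are $O(N^4)$ such counts, each Poisson with
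bounded mean. So the event $G'$ that all of them are at most $N^{1/4}$ has
probability tending to one. Since $\nu=O(N)$, on $G'$ we have
\begin{equation}\label{eq:grid}
Z_{t,x}=(1+O(N^{-1/4}))Z_{[t],x}\qquad\text{for all }t\leq T\text{ and }x\in\T .
\end{equation}
On $G'\setminus G$, the grid time $t=[\tau]\leq\tau$ therefore satisfies
$\max_xZ_{t,x}\geq B/2$. By \eqref{eq:mom} with $p=100$ and a union bound,
$\P(G'\setminus G)\lesssim N^2RB^{-100}\to0$. Thus $\P(G)\to1$. On $G\cap G'$,
\eqref{eq:grid} gives $|Z_{t,x}-Z_{[t],x}|\lesssim N^{-1/4}B\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
The bound on $\mathcal{D}$ follows from summation by parts and Minkowski's
inequality. For the other two, note that
$\max|K_s|\leq|K_s|_1/(4R)+|\nabla K_s|_1\leq N^{-1}|K_s|_*$. Hence
\begin{equation}\label{eq:l2}
N\sum_yK_s(y)^2\lesssim|K_s|_* .
\end{equation}

An exchange of the pair $\{y,y+k\}$ occurs at rate $O(N^2)$. It changes the
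martingale that defines $\mathcal{M}(K)$ by at most
$CN^{-1/2}\sum_{i=0}^{k-1}|K_s(y+i)|Z_{s-,y+i}$. The jumps of this martingale are
therefore $O(N^{-1/2}B)=O(N^{-1/4})$, and its predictable bracket satisfies
\begin{equation}\label{eq:bracket}
\langle\mathcal{M}(K)\rangle\lesssim N\int_0^{T\wedge\tau}\sum_yK_s(y)^2Z_{s,y}^2\,\d s .
\end{equation}
Now apply Lemma \ref{lem:BDG}, Minkowski's inequality in $L^{p/2}$, and
\eqref{eq:l2}.

Finally, $\mathcal{E}(K)$ is the integral in \eqref{eq:key} with
\[
F_y=N^{1/2}\sum_{|j|<m}K_s(y-j)\,f^j_{y-j}\,(Z_{y-j}\wedge2B).
\]
By \eqref{eq:l2} we have $\sum_y\sup_h|F_y|^2\lesssim B^2|K_s|_*$. Proposition
\ref{prop:key} gives the claim, since $N^{-2/5}B^2=N^{-3/10}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

\begin{prop}\label{prop:tight}
The processes $Z_{t,NX}$ are tight in $D([0,\infty),C(\R))$. Every limit point
$\mathbf{Z}$ is continuous and satisfies
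$\sup_{t\leq T,\,X\in\R}\|\mathbf{Z}_{t,X}\|_p<\infty$ for all $p$ and $T$.
\end{prop}

\begin{prop}\label{prop:MP}
For every limit point $\mathbf{Z}$ and every $\varphi\in C_c^\infty(\R)$, the
processes
\begin{equation}\label{eq:MP}
\mathbf{M}_t=\int_\R\varphi\,(\mathbf{Z}_t-\mathbf{Z}_0)\,\d X
-\frac\alpha2\int_0^t\!\!\int_\R\varphi''\,\mathbf{Z}_s\,\d X\d s,
\qquad
\mathbf{M}_t^2-\alpha\lambda^2\int_0^t\!\!\int_\R\varphi^2\,\mathbf{Z}_s^2\,\d X\d s
\end{equation}
are martingales in the filtration of $\mathbf{Z}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm}]
By these two propositions and Theorem \ref{thm:BG}, the periodic process converges
to the solution of \eqref{eq:SHE} with initial data $\mathbf{Z}_0$. The limit is
continuous, so the convergence also holds in $D([0,T],C(\mathbb{K}))$. Proposition
\ref{prop:torus} transfers it to the process on $\Z$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:tight}}
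Fix $T$. Let $\tilde Z$ be the bilinear interpolation of the values of
$\one_GZ_{t,NX}$ at the points of $N^{-2}\Z\times N^{-1}\Z$ in $[0,T]\times\R$.
Distinct grid points have $\varrho\geq N^{-1}$. So \eqref{eq:holder} gives
\[
\|\tilde Z_{t',X'}-\tilde Z_{t,X}\|_p\lesssim|t'-t|^{1/8}+|X'-X|^{1/4}
\]
on the grid, and then everywhere by interpolation. Together with \eqref{eq:mom} and
Kolmogorov's criterion, this shows that $\tilde Z$ is tight in $C([0,T]\times\R)$.
By the last assertion of Proposition \ref{prop:mom},
$\sup_{t\leq T,X}|Z_{t,NX}-\tilde Z_{t,X}|\to0$ in probability. This proves
tightness and the continuity of limit points. The moment bound follows from
\eqref{eq:mom} and Fatou's lemma.\qed

\subsection{Proof of Proposition \ref{prop:MP}}
We need one more consequence of Proposition \ref{prop:key}, which we prove in the
next subsection.

\begin{lemma}\label{lem:WV}
Let $f$ be weakly vanishing, $n\in\{1,2\}$ and $t\leq T$. Let $c_x$ be
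deterministic numbers, bounded uniformly in $N$, that vanish for $|x|\geq CN$. Then
\[
\int_0^t\frac1N\sum_xc_x\,f_x(h_s)\,Z_{s,x}^n\,\d s\to0\qquad\text{in probability.}
\]
\end{lemma}

Put $\varphi^N_x=N^{-1}\varphi(x/N)$ and
$\mathbf{M}^N_t=\sum_x\varphi^N_xM_{t\wedge\tau,x}$. Then
$\mathbf{M}_t^N=\mathcal{M}(K)$ for the kernel $K_s=\varphi^N\one_{s\leq t}$, which
satisfies $|K_s|_*\lesssim1$. By Lemma \ref{lem:three}, \eqref{eq:bracket} and
\eqref{eq:mom}, both $\mathbf{M}^N_t$ and $\langle\mathbf{M}^N\rangle_t$ are bounded
in every $L^p$. We identify them on the event $G$, whose probability tends to one.
\begin{itemize}
\item On $G$, equation \eqref{eq:SDE} gives
\[
\mathbf{M}_t^N=\sum_x\varphi^N_x(Z_{t,x}-Z_{0,x})
-\int_0^t\sum_x(\lap\varphi^N)_x\,Z_{s,x}\,\d s-\mathcal{D}(K)-\mathcal{E}(K).
\]
Lemma \ref{lem:three} shows that $\mathcal{E}(K)\to0$. After summation by parts,
Lemma \ref{lem:WV} applied to $w$ and to $q$ shows that $\mathcal{D}(K)\to0$ in
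probability. Also
$N(\lap\varphi^N)_x=\frac\alpha2\varphi''(x/N)+O(N^{-1})$.
\item An exchange of $\{y,y+k\}$ occurs at rate
$\frac12N^2\alpha_k(1+O(N^{-1/2}))$. It changes $\mathbf{M}^N$ only if
$|y|\leq CN$, and then by
\[
-k\theta N^{-1}(\eta_{y+k}-\eta_y)\big(\varphi(y/N)+O(N^{-1/2})\big)Z_y .
\]
Since $(\eta_{y+k}-\eta_y)^2=2(1-\eta_y\eta_{y+k})$, on $G$ we get
\[
\langle\mathbf{M}^N\rangle_t=\lambda^2\sum_kk^2\alpha_k\int_0^t\frac1N
\sum_{|y|\leq CN}(1-\eta_{s,y}\eta_{s,y+k})
\big(\varphi(y/N)^2+O(N^{-1/2})\big)Z_{s,y}^2\,\d s .
\]
Lemma \ref{lem:WV} with $f=\eta_0\eta_k$ removes the product of spins, and
\eqref{eq:mom} removes the error term.
\end{itemize}
Take a subsequence along which $Z_{t,NX}$ converges to $\mathbf{Z}$. By the two
points above, $\mathbf{M}^N_t$ and $(\mathbf{M}^N_t)^2-\langle\mathbf{M}^N\rangle_t$
converge in law to the processes in \eqref{eq:MP}, at any finite set of times and
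jointly with $Z$. They are martingales, bounded in every $L^p$. Their increments
over $[s,t]$ are orthogonal to every bounded continuous function of finitely many
values $Z_{s_i,NX_i}$ with $s_i\leq s$. By uniform integrability, this
orthogonality passes to the limit.\qed

\subsection{Proof of Lemma \ref{lem:WV}}
By \eqref{eq:mom} and $\P(G)\to1$, the integral
$\int_0^tN^{-1}\sum_x|c_x|Z_{s,x}^n\,\d s$ is bounded in probability. So we may
discard errors that are uniformly $o(1)Z_x^n$. Expand $f$ in spin monomials. The
coefficients are bounded and the constant one tends to zero, so it suffices to
treat a single nonconstant monomial. We have $Z_{x+j}=(1+O(N^{-1/2}))Z_x$ for
bounded $j$. After shifting the summation index, we may thus assume that the
monomial is $\phi_x\eta_{x+1}$, where $\phi_x$ is a possibly empty product of spins
in $\llbracket x-2m,x\rrbracket$.

Put $\Phi_x=\phi_x(Z_x\wedge B)^n$, which equals $\phi_xZ_x^n$ on $G$, and let
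$L=\lfloor N^{1/2}\rfloor$. For $1\leq i<L$ the exchange $\sigma_{x+i,x+i+1}$ does
not change $\Phi_x$, so
$D_{x+i}(\Phi_x\eta_{x+i})=\Phi_x(\eta_{x+i+1}-\eta_{x+i})$. Summation by parts
gives
\begin{equation}\label{eq:tele}
\Phi_x\eta_{x+1}=\Phi_x\,\frac{h(x+L)-h(x)}{L}
-\sum_{i=1}^{L-1}\Big(1-\frac iL\Big)D_{x+i}(\Phi_x\eta_{x+i}).
\end{equation}
\begin{itemize}
\item Let $u=\theta(h(x+L)-h(x))$. Then $|u|\leq|\lambda|$, so
$|u|\lesssim|e^{-u}-1|=|Z_{x+L}-Z_x|/Z_x$. Since $|\theta|L\geq|\lambda|/2$, the
first term on the right of \eqref{eq:tele} is
$O(Z_x^{n-1}|Z_{x+L}-Z_x|)$. By \eqref{eq:mom} and \eqref{eq:holder}, its
restriction to $G$ is $O(N^{-1/8})$ in $L^1$, uniformly in $s$ and $x$.
\item The second term contributes the integral in \eqref{eq:key} with
\[
F_y=-\frac{\one_{s\leq t}}{N}\sum_{i=1}^{L-1}\Big(1-\frac iL\Big)
c_{y-i}\,\Phi_{y-i}\,\eta_y .
\]
Here $|F_y|\lesssim N^{-1/2}B^2$, and only $O(N)$ of these functions are nonzero.
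By Proposition \ref{prop:key}, the contribution is
$O(N^{-1/5}B^2)=O(N^{-1/10})$ in $L^1$.
\end{itemize}
This proves the lemma.\qed

\begin{remark}\label{rem:lambda}
Suppose that $\lambda$ depends on $N$ and converges. If the limit is nonzero, the
proof is unchanged. If it is zero, only Lemma \ref{lem:WV} is affected, and that
lemma is then unnecessary: we applied it to $w$, $q$ and $\lambda^2\eta_0\eta_k$,
which are all $O(|\lambda|)$ by construction. In that case \eqref{eq:SHE} is the
heat equation.
\end{remark}

\appendix

\section{Heat Operator Estimates}

\begin{lemma}\label{lem:heat}
Let $0<r\leq T$, $\delta\geq0$, $d\in\Z$ and $\varrho=\delta^{1/2}+|d|/N$. Then
\[
|H_r|_*\lesssim r^{-1/2},\qquad
|H_{r+\delta}(\cdot+d)-H_r|_*\lesssim\varrho^{1/2}r^{-3/4}.
\]
\end{lemma}

\begin{proof}
The walk $Y$ with generator $\lap$ is the sum of a simple random walk of rate
$\alpha_1N^2$ and an independent walk. The law $P$ of the simple walk at time $r$
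is unimodal, with maximum $O(N^{-1}r^{-1/2})$. So
$|\nabla P|_1=2\max P\lesssim N^{-1}r^{-1/2}$. Neither convolution with a
probability measure nor projection to $\T$ increases this quantity. Hence
$|\nabla H_r|_1\lesssim N^{-1}r^{-1/2}$, which gives the first bound.

For the second, write $H_{r+\delta}(\cdot+d)-H_r=H_{r/2}*K$ with
$K=\E^Y[H_{r/2}(\cdot+d-Y_\delta)-H_{r/2}]$. We have $|K|_1\leq2$, and also
$|K|_1\leq\E^Y|d-Y_\delta|\cdot|\nabla H_{r/2}|_1\lesssim\varrho r^{-1/2}$. Thus
$|K|_1\lesssim\varrho^{1/2}r^{-1/4}$. Now use
$|H_{r/2}*K|_*\leq|H_{r/2}|_*|K|_1$.
\end{proof}

\section{Martingale Inequality and Martingale Problem}

The first statement is a standard form of Burkholder's inequality \cite{B}.

\begin{lemma}\label{lem:BDG}
Let $X$ be a compensated jump martingale with $X_0=0$ and continuous predictable
bracket $\langle X\rangle$. Suppose that its jumps are bounded by a constant $b$
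and occur at a bounded rate. Then
$\|X_T\|_p^2\leq C_p(\|\langle X\rangle_T\|_{p/2}+b^2)$ for every $p\geq2$.
\end{lemma}

\begin{proof}
Let $[X]$ be the sum of the squared jumps, and put $a=\|[X]_T\|_{p/2}<\infty$. The
martingale $[X]-\langle X\rangle$ has quadratic variation at most $b^2[X]$. The
Burkholder-Davis-Gundy inequality gives
$a\leq\|\langle X\rangle_T\|_{p/2}+C_pba^{1/2}$, and it also gives
$\|X_T\|_p^2\leq C_pa$. The claim follows.
\end{proof}

\begin{theorem}[{\cite[Proposition 4.11]{BG}}]\label{thm:BG}
Let $\mathbf{Z}$ be a continuous random field on $[0,\infty)\times\R$ with
$\sup_{t\leq T,X}\|\mathbf{Z}_{t,X}\|_p<\infty$ for all $p$ and $T$. Suppose that
the two processes in \eqref{eq:MP} are martingales for every
$\varphi\in C_c^\infty(\R)$. Then $\mathbf{Z}$ has the law of the mild solution of
\eqref{eq:SHE} with initial data $\mathbf{Z}_0$ and noise independent of
$\mathbf{Z}_0$.
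\end{theorem}

In \cite{BG} this is stated for $\alpha=\lambda=1$. The general case follows by
passing to the field $\mathbf{Z}_{t/(\alpha\lambda^4),\,X/\lambda^2}$.

\begin{thebibliography}{KOV}

\bibitem[BG]{BG} L. Bertini and G. Giacomin, Stochastic Burgers and KPZ equations
from particle systems, \emph{Comm. Math. Phys.} 183 (1997), 571--607.

\bibitem[B]{B} D. L. Burkholder, Distribution function inequalities for
martingales, \emph{Ann. Probab.} 1 (1973), 19--42.

\bibitem[DT]{DT} A. Dembo and L.-C. Tsai, Weakly asymmetric non-simple exclusion
process and the Kardar-Parisi-Zhang equation, \emph{Comm. Math. Phys.} 341 (2016),
219--261; arXiv:1302.5760.

\bibitem[FQ]{FQ} T. Funaki and J. Quastel, KPZ equation, its renormalization and
invariant measures, \emph{Stoch. PDE: Anal. Comp.} 3 (2015), 159--220.

\bibitem[G]{G} J. G\"artner, Convergence towards Burgers' equation and propagation
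of chaos for weakly asymmetric exclusion processes, \emph{Stochastic Process.
Appl.} 27 (1988), 233--260.

\bibitem[GJ]{GJ} P. Gon\c{c}alves and M. Jara, Stochastic Burgers equation from
long range exclusion interactions, \emph{Stochastic Process. Appl.} 127 (2017),
4029--4052.

\bibitem[GJS]{GJS} P. Gon\c{c}alves, M. Jara and M. Simon, Second order
Boltzmann-Gibbs principle for polynomial functions and applications, \emph{J. Stat.
Phys.} 166 (2017), 90--113.

\bibitem[GP]{GP} M. Gubinelli and N. Perkowski, Energy solutions of KPZ are unique,
\emph{J. Amer. Math. Soc.} 31 (2018), 427--471.

\bibitem[KPZ]{KPZ} M. Kardar, G. Parisi and Y.-C. Zhang, Dynamic scaling of growing
interfaces, \emph{Phys. Rev. Lett.} 56 (1986), 889--892.

\bibitem[KL]{KL} C. Kipnis and C. Landim, \emph{Scaling Limits of Interacting
Particle Systems}, Springer, 1999.

\bibitem[KOV]{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan, Hydrodynamics and
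large deviation for simple exclusion processes, \emph{Comm. Pure Appl. Math.} 42
(1989), 115--137.

\bibitem[Q]{Q} J. Quastel, Introduction to KPZ, in \emph{Current Developments in
Mathematics 2011}, International Press, 2012.

\bibitem[QS]{QS} J. Quastel and S. Sarkar, Convergence of exclusion processes and
the KPZ equation to the KPZ fixed point, \emph{J. Amer. Math. Soc.} 36 (2023),
251--289.

\bibitem[Y1]{Y} K. Yang, Kardar-Parisi-Zhang equation from long-range exclusion
processes, arXiv:2002.05176.

\bibitem[Y2]{Y2} K. Yang, Fluctuations for some non-stationary interacting particle
systems via Boltzmann-Gibbs principle, arXiv:2204.08456.

\bibitem[Y3]{Y3} K. Yang, KPZ equation from ASEP plus general speed-change drift,
arXiv:2409.10513.

\end{thebibliography}

\end{document}
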